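\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\rot}{\mathfrak{r}}
\newcommand{\gtwo}{\ensuremath{\mathrm{G}_2}}

\title[Homotopy types of compact \gtwo--manifolds]{More than $10^{140}$ homotopy types of compact \gtwo--manifolds}
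\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that more than $10^{140}$ homotopy types of closed simply-connected 7--manifolds carry metrics with holonomy \gtwo. Our examples all have torsion-free cohomology with $b^2=480$ and $b^3=503$, and are distinguished by their real cohomology rings. The largest previous enumeration consists of about $5\times 10^8$ constructions, not known to be topologically distinct.

The examples are twisted connected sums. Their building blocks are obtained from one toric weak Fano 3--fold by blowing up ten rational curves repeatedly. For a large class of orderings of these blow-ups we show that the cup product of the 7--manifold determines the ordering, apart from the exchange of blow-ups with disjoint centres. This classifies the examples up to diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

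Which closed 7--manifolds admit a metric with holonomy \gtwo, and how many of them are there? The question has been open since Joyce found the first examples \cite{joyce}. It is also basic in M-theory, where it concerns the size of the landscape of supersymmetric compactifications to four dimensions: see Halverson--Morrison \cite{hm}.

Most known examples come from the twisted connected sum construction of Kovalev \cite{kovalev}, whose input is a matching pair of K3-fibred projective 3--folds called \emph{building blocks}. Corti--Haskins--Nordstr\"om--Pacini \cite{chnp1,chnp2} obtained building blocks from weak Fano 3--folds and found at least 50 million matching pairs. Using Braun's toric construction of blocks \cite{braun}, Braun--Heyes--Larfors \cite{bhl} have recently raised this to over 500 million.

These figures count constructions rather than manifolds. Indeed the 50 million pairs in \cite{chnp2} give 2--connected manifolds, and the classification theory shows that they realise far fewer topological types. Individual examples have been told apart by Betti numbers, torsion, the divisibility of $p_1$ and secondary invariants, as in \cite{chnp2} and Crowley--Nordstr\"om \cite{cn}. Deciding when two twisted connected sums are diffeomorphic is one of the open problems listed in \cite{bhl}. When $b^2$ is large the cup product ought to be a much finer invariant, but to use it one must decide whether two tensors in hundreds of variables differ by a change of basis. MacFadden--Orevkov--Stepniczka \cite{mos} point out the same obstacle for Calabi--Yau 3--folds: they exhibit $10^{276}$ combinatorially different constructions, but draw no conclusion about the number of different manifolds among them.

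In this paper we overcome the obstacle for a large family of twisted connected sums. We prove that \emph{there are more than $10^{140}$ closed simply-connected 7--manifolds with holonomy \gtwo\ whose real cohomology rings are pairwise non-isomorphic}: see Theorem~\ref{thm:main}. We know of no earlier lower bound for the number of topological types that exceeds the counts of matching pairs quoted above. Whether the total number is finite remains open.

The building blocks we use all come from a crepant resolution $Y$ of $\PP(1,6,14,21)$. On an anticanonical K3 surface in $Y$, the class $-K_Y$ is a sum of 231 smooth rational curves, made up of ten different curves taken with multiplicities. Blowing them up one at a time, in any order, gives a building block. Successive blow-ups along the components of a base locus appear in Kovalev--Lee \cite{kl} and in \cite[Proposition~4.25]{chnp1}, and multiple components are considered by Guio--Jockers--Klemm--Yeh \cite{gjky}. It is noted in \cite[Section~5]{chnp1} that a change of order is a flop and can alter the divisibility of $c_2$.

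Our main point is that the order itself is visible in the 7--manifold $M$. Each class in $H^3(M;\RR)$ defines a quadratic form on $H^2(M;\RR)$. The resulting linear system of quadrics is triangular with respect to the order of the blow-ups, and its members of rank one locate the last few of them. After passing to the subspace on which these members vanish, a further rank one condition locates the preceding blow-ups, and so on. Since rank does not depend on a basis, every isomorphism of cohomology rings respects this process.

The paper is arranged as follows.

Section~\ref{sec:tcs} states the results on twisted connected sums that we need.

Section~\ref{sec:blocks} constructs the building blocks and solves the matching problem for them. The 3--fold $Y$ is not semi-Fano, so the deformation theory of \cite{chnp1} does not apply to it; we use Weierstrass equations instead.

Section~\ref{sec:top} computes the cup products of the blocks and of the 7--manifolds.

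Section~\ref{sec:recover} contains the main argument. Theorem~\ref{thm:recover} recovers the order of the blow-ups from the system of quadrics, provided that the order is \emph{admissible} in the sense of Definition~\ref{def:adm}. Corollary~\ref{cor:classify} deduces the diffeomorphism classification of the corresponding 7--manifolds.

Section~\ref{sec:count} bounds the number of admissible orders from below.

\section{Twisted connected sums}
\label{sec:tcs}

We follow the conventions of \cite[Section~5]{chnp1}.

\begin{definition}
A \emph{building block} is a smooth projective 3--fold $Z$ with a morphism $Z\to\PP^1$ and a fibre $S$ such that:
\begin{enumerate}
\item $S$ is a smooth K3 surface, and $[S]=-K_Z$ is primitive in $H^2(Z;\ZZ)$;
\item the image $N$ of $H^2(Z;\ZZ)\to H^2(S;\ZZ)$ is a primitive sublattice;
\item $H^3(Z;\ZZ)$ is torsion-free.
\end{enumerate}
We write $V=Z\setminus S$, and $K_\ZZ$ for the kernel of the map in (ii) modulo $\ZZ[S]$.
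\end{definition}

The end of $V$ is diffeomorphic to $\RR^+\times\Sph^1\times S$. Let $\vartheta$ denote the coordinate on the circle.

\begin{lemma}[{\cite[Lemmas~5.2 and~5.3, Corollary~5.4]{chnp1}}]
\label{lem:V}
The manifold $V$ is simply connected, and $H^2(V;\ZZ)=H^2(Z;\ZZ)/\ZZ[S]$. The image of $H^3(V;\ZZ)$ in $H^3(\Sph^1\times S;\ZZ)$ is $[d\vartheta]\times N^\perp$.
\end{lemma}

Let $Z_\pm$ be building blocks. Suppose that $S_\pm$ carries a hyper-K\"ahler structure $(\omega^I_\pm,\omega^J_\pm,\omega^K_\pm)$ for which $\omega^J_\pm+i\omega^K_\pm$ is holomorphic and $[\omega^I_\pm]$ is the restriction of a K\"ahler class on $Z_\pm$. A \emph{hyper-K\"ahler rotation} is a diffeomorphism $\rot\colon S_+\to S_-$ such that
\[
\rot^*\omega^I_-=\omega^J_+,\qquad \rot^*\omega^J_-=\omega^I_+,\qquad \rot^*\omega^K_-=-\omega^K_+ .
\]
Given $\rot$, truncate the ends of $M_\pm=\Sph^1\times V_\pm$ and identify the boundaries $\Sph^1\times\Sph^1\times S_\pm$ by $(\theta,\vartheta,s)\mapsto(\vartheta,\theta,\rot(s))$. The result is the \emph{twisted connected sum} $M$. We use $\rot$ to regard both $N_+$ and $N_-$ as sublattices of $L=H^2(S_+;\ZZ)$.

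\begin{theorem}
\label{thm:tcs}
The closed 7--manifold $M$ is simply connected and admits a metric with holonomy \gtwo. Writing $B=H^3(Z_+;\ZZ)\oplus H^3(Z_-;\ZZ)$ and $K_\ZZ=K_{\ZZ,+}\oplus K_{\ZZ,-}$, we have
\begin{align*}
H^2(M;\ZZ)&\cong (N_+\cap N_-)\oplus K_\ZZ,\\
H^3(M;\ZZ)&\cong \ZZ\oplus L/(N_+{+}N_-)\oplus (N_-\cap N_+^\perp)\oplus(N_+\cap N_-^\perp)\oplus B\oplus K_\ZZ,\\
H^4(M;\ZZ)&\cong \ZZ\oplus (N_+^\perp\cap N_-^\perp)\oplus L/(N_-{+}N_+^\perp)\oplus L/(N_+{+}N_-^\perp)\oplus B\oplus K_\ZZ^* .
\end{align*}
\end{theorem}

The asymptotically cylindrical Calabi--Yau metrics on $V_\pm$ needed here are provided by Haskins--Hein--Nordstr\"om \cite[Theorem~D]{hhn}, in the form given in \cite[Theorem~2.6]{chnp1}. The gluing is due to Kovalev \cite[Theorem~5.34]{kovalev}; see also \cite[Theorem~3.12]{chnp2}. The topological statements are from \cite[Theorem~4.9]{chnp2}. The holonomy is all of \gtwo\ because $\pi_1(M)$ is finite \cite[Proposition~10.2.2]{joyce}.

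\section{Building blocks from a toric weak Fano 3--fold}
\label{sec:blocks}

\subsection*{The 3--fold and its K3 sections}

Let $X_0,\dots,X_3$ be the coordinates on $\PP(1,6,14,21)$. Its fan is spanned by a basis $v_1,v_2,v_3$ of $\ZZ^3$ and $v_0=-6v_1-14v_2-21v_3$. These are the vertices of a reflexive simplex $\Delta$. We fix a smooth projective toric crepant resolution $Y\to\PP(1,6,14,21)$, which exists by Batyrev \cite{batyrev}; see \cite[Proposition~8.7]{chnp1}. Then $Y$ is a weak Fano 3--fold, and its toric divisors correspond to the lattice points of $\partial\Delta$.

The edges $v_0v_1$, $v_0v_2$ and $v_0v_3$ have lattice lengths 7, 3 and 2, and the other edges have length 1. The lattice points on these three edges, other than $v_1,v_2,v_3$, form a tree $\Gamma$ with ten vertices. The order of vanishing of the anticanonical section $X_0^{42}$ along the toric divisors is an affine function on $\Delta$, equal to 42 at $v_0$ and to 0 at the other vertices. We name the vertices of $\Gamma$ by the values of this function. Thus $\Gamma$ is the union of the three paths
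\[
42-21,\qquad 42-28-14,\qquad 42-36-30-24-18-12-6 .
\]
We call 42 the \emph{root}. The \emph{parent} of any other vertex is its neighbour in the direction of the root. Let $B_a\subset Y$ be the toric divisor of $a\in\Gamma$.

Consider a smooth affine surface in the chart $\{X_0=1\}\cong\CC^3$ of the form
\begin{equation}
\label{eq:weier}
X_3^2=X_2^3+f(X_1)X_2+g(X_1),\qquad \deg f\le 4,\quad \deg g=7 .
\end{equation}
Its closure has degree 42. Let $S\in|{-}K_Y|$ be the pull-back of this closure.

\begin{lemma}
\label{lem:S}
\hfill
\begin{enumerate}
\item $S$ is a smooth K3 surface. The $C_a=S\cap B_a$ are smooth rational curves meeting transversally with dual graph $\Gamma$, and $-K_Y|_S\sim\sum_{a\in\Gamma}a\,C_a$.
\item $b^2(Y)=20$. The image $N$ of $H^2(Y;\ZZ)\to H^2(S;\ZZ)$ has the $C_a$ as a basis, and is isomorphic to the unimodular lattice $U\perp E_8(-1)$.
\item Every K3 surface with Picard lattice $U\perp E_8(-1)$ is isomorphic to such an $S$.
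\end{enumerate}
\end{lemma}

\begin{proof}
The divisor $\{X_0=0\}$ is a projective plane with coordinates $X_1^7,X_2^3,X_3^2$. The closure of \eqref{eq:weier} cuts it in a line that misses the three torus-fixed points. So $S$ is disjoint from the torus orbits of $Y$ lying over those points, and is transverse to all other orbits lying over $\{X_0=0\}$. Hence $S$ is smooth, and it is a K3 surface because $Y$ is weak Fano. The curve $C_{42}$ maps isomorphically to the line. Each other $B_a$ is ruled over a coordinate line of the plane, and $C_a$ is one smooth fibre. This gives the stated configuration. Restricting $X_0^{42}$ to $S$ completes (i).

The three facets of $\Delta$ through $v_0$ have normalised areas 6, 14 and 21. By Pick's formula they have 1, 3 and 6 interior lattice points; the fourth facet has none. The group $H^2(Y;\ZZ)$ is freely generated by the toric divisors other than those of $v_1,v_2,v_3$. These are the $B_a$ and ten divisors disjoint from $S$. The lattice of a configuration of $(-2)$--curves with graph $\Gamma$ is $E_{10}(-1)\cong U\perp E_8(-1)$, which proves (ii).

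A K3 surface as in (iii) has an elliptic fibration with a section and exactly one reducible fibre, of type $\mathrm{II}^*$: see Huybrechts \cite[Chapters~11 and~14]{huy}. The coefficients of its Weierstrass equation are binary forms of degrees 8 and 12. At that fibre they vanish to order at least 4 and exactly 5 respectively. Placing the fibre at infinity gives an equation \eqref{eq:weier}, and the affine surface is smooth because the other fibres are irreducible. Finally, birational K3 surfaces are isomorphic.
\end{proof}

The basis $C_a$ identifies the lattices $N$ for different $S$. Under this identification the image of the K\"ahler cone of $Y$ is an open cone $\cA\subset N_\RR$ that does not depend on $S$.

\subsection*{Iterated blow-ups}

A \emph{word} will mean a sequence $w=(a_1,\dots,a_{231})$ of vertices of $\Gamma$, called its \emph{letters}, in which each $a\in\Gamma$ occurs exactly $a$ times. Two words are \emph{equivalent} if one is obtained from the other by repeatedly exchanging consecutive letters that are not neighbours in $\Gamma$.

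Given $w$, put $Z_0=Y$ and let $Z_j$ be the blow-up of $Z_{j-1}$ along $C_{a_j}\subset S$. At each stage the proper transform of $S$ maps isomorphically to $S$, and we continue to call it $S$. Set $Z_w=Z_{231}$, and let $e_j\in H^2(Z_w;\ZZ)$ be the pull-back of the class of the $j$th exceptional divisor. Then
\[
e_j|_S=C_{a_j},\qquad [S]=-K_{Z_w}=-K_Y-\sum_j e_j .
\]
Blow-ups with disjoint centres commute, so the pair $(Z_w,S)$ depends only on the equivalence class $[w]$.

\begin{prop}
\label{prop:block}
$Z_w$ is a building block with $H^3(Z_w;\ZZ)=0$ and $\operatorname{rk}K_\ZZ=240$. The image of $H^2(Z_w;\ZZ)$ in $H^2(S;\ZZ)$ is $N$, and every class in $\cA$ is the restriction of a K\"ahler class on $Z_w$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:S}(i) the normal bundle of $S$ in $Z_w$ is trivial. Since $H^1(\oo_{Z_w})=0$, the sequence $0\to\oo\to\oo(S)\to\oo_S\to0$ shows that $|S|$ is a pencil without base points. The class $[S]$ is primitive, as it has degree 1 on a fibre of the last exceptional divisor. The centres are rational curves and $Y$ is toric, so $H^3(Z_w;\ZZ)=0$. The image of $H^2$ is spanned by the $C_a$, and hence $\operatorname{rk}K_\ZZ=(20+231)-10-1=240$.

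Let $\omega$ be a K\"ahler class on $Z_{j-1}$. For small $\varepsilon>0$ the class $\omega+\varepsilon B_{a_j}-\varepsilon e_j$ is K\"ahler on $Z_j$, where we omit pull-backs from the notation. It has the same restriction to $S$ as $\omega$, so the last claim follows by induction.
\end{proof}

\subsection*{Matching}

The following is an instance of the perpendicular gluing of \cite{chnp2}. One surface $S$ will serve for all words.

\begin{prop}
\label{prop:match}
We can choose $S$, a hyper-K\"ahler structure on $S$ with $[\omega^I]\in\cA$ and $\omega^J+i\omega^K$ holomorphic, and a hyper-K\"ahler rotation $\rot\colon S\to S$, so that $\rot^2=\mathrm{id}$ and
\[
H^2(S;\ZZ)=N\perp\rot^*N\perp U .
\]
\end{prop}

\begin{proof}
Write the K3 lattice as $L=N_+\perp N_-\perp U$, where $N_\pm$ are copies of $N$. Choose $k\in\cA$ and $k_0\in U_\RR$ of square 1, orthogonal to no non-zero vector of $N$ and $U$ respectively. Let $k_\pm$ be the copy of $k$ in $N_\pm\otimes\RR$. By surjectivity of the period map there is a marked K3 surface with period $k_-+ik_0$. Its Picard lattice is $N_+$, so by Lemma~\ref{lem:S}(iii) we may take it to be one of our surfaces $S$. The $C_a$ span a unimodular lattice of rank 10, which must be the whole Picard lattice. Changing the marking on the summand $N_+$ does not affect the period, so we may assume that the marking induces the given identification of $N$ with $N_+$.

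Now $k_+$ is a K\"ahler class, and Yau's theorem gives a hyper-K\"ahler structure with classes $(k_+,k_-,k_0)$. The complex structure $J$ has period $k_+-ik_0$ and K\"ahler class $k_-$. Let $\iota$ be the involution of $L$ that exchanges $N_+$ and $N_-$ and acts as $-1$ on $U$. It carries the period and K\"ahler class of $I$ to those of $J$. By the Torelli theorem $\iota=\rot^*$ for a biholomorphism $\rot\colon(S,J)\to(S,I)$. Uniqueness of the Ricci-flat metric in a K\"ahler class shows that $\rot$ is a hyper-K\"ahler rotation. Its square is an automorphism of $(S,I)$ acting trivially on cohomology, and so is the identity.
\end{proof}

We fix these choices, and write $M(w_+,w_-)$ for the twisted connected sum of $Z_{w_+}$ and $Z_{w_-}$. Because $\rot$ is an involution, its diffeomorphism type depends only on the unordered pair $\{[w_+],[w_-]\}$. Theorem~\ref{thm:tcs} gives $b^3=1+2+10+10+480$, and we obtain:

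\begin{corollary}
\label{cor:M}
For any words $w_\pm$, the manifold $M(w_+,w_-)$ is simply connected and has a metric with holonomy \gtwo. Its cohomology is torsion-free, with $b^2=480$ and $b^3=503$.
\end{corollary}

\section{Topology}
\label{sec:top}

From now on cohomology has real coefficients. We identify a quadratic form with its symmetric bilinear form.

\subsection*{Cup products on the building blocks}

Fix a word $w$. Let $\hK$ be the kernel of the restriction $H^2(Z_w)\to H^2(S)$, and let $K=\hK/\RR[S]$. Each $x\in H^2(Z_w)$ defines a form
\[
q_x(y,z)=-x\cdot y\cdot z,\qquad y,z\in\hK .
\]
We have $q_{[S]}=0$, and $[S]$ lies in the radical of every $q_x$. So the $q_x$ descend to $K$, where they make up a vector space $\cQ$ of quadratic forms.

We write
\[
x=h+\sum_j x_je_j,\qquad y=y_0+\sum_j\phi_j(y)e_j ,
\]
with $h,y_0\in H^2(Y)$. Since $H^2(Y)\to N_\RR$ is onto, the $\phi_j$ are linearly independent linear forms on $\hK$. Put $h_j=h\cdot C_{a_j}$ and $c_{jl}=C_{a_j}\cdot C_{a_l}$. Thus $c_{jl}$ is $-2$ if $a_j=a_l$, is 1 if $a_j$ and $a_l$ are neighbours, and is 0 otherwise.

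\begin{lemma}
\label{lem:q}
For $y\in\hK$, writing $\phi_j=\phi_j(y)$, we have
\[
q_x(y,y)=\sum_{j<l}x_j\,c_{jl}\,(\phi_j-\phi_l)^2+\sum_l h_l\,\phi_l^2-h\cdot y_0^2 .
\]
\end{lemma}

\begin{proof}
If $\beta$ and $\beta'$ are pulled back from $Z_{j-1}$ then $\beta\beta'e_j=0$ and $\beta e_j^2=-\beta\cdot C_{a_j}$. Moreover $-e_j^3$ is the degree of the normal bundle of the centre. The normal bundle of $S$ in $Z_{j-1}$ has class $\sum_{l\ge j}C_{a_l}$, so this degree is $2c_{jj}+\sum_{l>j}c_{jl}$.

These rules give the formula at once when $x=h$. For $x=e_j$, put $\beta=y_0+\sum_{i<j}\phi_ie_i$. As $y|_S=0$ we have $\beta\cdot C_{a_j}=-\sum_{l\ge j}c_{jl}\phi_l$. Therefore
\[
-e_jy^2=-2\phi_j\sum_{l\ge j}c_{jl}\phi_l+\phi_j^2\Bigl(2c_{jj}+\sum_{l>j}c_{jl}\Bigr)+\sum_{l>j}c_{jl}\phi_l^2=\sum_{l>j}c_{jl}(\phi_j-\phi_l)^2 .\qedhere
\]
\end{proof}

If the letter $a_j$ occurs again after position $j$, let $j^+$ be its next position. We call $(j,j^+)$ a \emph{gap} of that letter, and put $d_j=e_j-e_{j^+}\in\hK$. By polarising Lemma~\ref{lem:q} we see that $q_x(d_j,\cdot\,)$ is a linear combination of the $\phi_l$. The coefficient of $\phi_l$ is
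\begin{equation}
\label{eq:gap}
\begin{cases}
0 & \text{if } l<j,\\
h_j+\sum_{i<j}c_{ij}x_i & \text{if } l=j \text{ and } x_j=0,\\
c_{jl}(x_l-x_j) & \text{if } j<l<j^+,\\
c_{jl}(x_{j^+}-x_j) & \text{if } l>j^+ .
\end{cases}
\end{equation}
The sum of all the coefficients is zero, because the form vanishes on $[S]$. In particular,
\begin{equation}
\label{eq:gap0}
q_x(d_j,\cdot\,)=(x|_S\cdot C_{a_j})\,(\phi_j-\phi_{j^+})\qquad\text{if $x_l=0$ for all $l\ge j$.}
\end{equation}

\subsection*{Cup products on the 7--manifolds}

Let $(K_\pm,\cQ_\pm)$ be the pair attached to the word $w_\pm$.

\begin{prop}
\label{prop:cup}
Let $M=M(w_+,w_-)$. There is an isomorphism $H^2(M)\cong K_+\oplus K_-$ under which the space of forms
\[
(y,z)\mapsto\int_M\xi\, y\, z,\qquad \xi\in H^3(M),
\]
becomes the space $\cQ_+\oplus\cQ_-$ of orthogonal direct sums.
\end{prop}

\begin{proof}
The map $H^1(M_+)\oplus H^1(M_-)\to H^1(\Sph^1\times\Sph^1\times S)$ is an isomorphism. By the Mayer--Vietoris sequence, $H^2(M)$ therefore consists of the pairs in $H^2(V_+)\oplus H^2(V_-)$ with the same image in $H^2(S)$. Since $N_+\cap N_-=0$, Lemma~\ref{lem:V} identifies this space with $K_+\oplus K_-$.

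We have $\hK_\pm=H^2(Z_\pm,S)=H^2_{\mathrm{cpt}}(V_\pm)$. So a class in $K_\pm$ is obtained by pulling back a compactly supported class from $V_\pm$ to $M_\pm$ and extending by zero. In particular $K_+\cdot K_-=0$. Given $\xi$, write
\[
\xi|_{M_\pm}=[d\theta]\times x_\pm+\eta_\pm,\qquad x_\pm\in H^2(V_\pm),\quad\eta_\pm\in H^3(V_\pm),
\]
and lift $x_\pm$ to $H^2(Z_\pm)$. On $K_\pm$ the form defined by $\xi$ is $q_{x_\pm}$, up to a fixed non-zero factor. Thus it lies in $\cQ_+\oplus\cQ_-$.

Conversely, let $x_+\in H^2(V_+)$. The gluing exchanges the circles, so seen from $M_-$ the boundary value of $[d\theta]\times x_+$ is $[d\vartheta]\times x_+|_S$. Now $x_+|_S$ lies in $N_+\otimes\RR$, which is orthogonal to $N_-$. By Lemma~\ref{lem:V} this boundary value extends to some $\eta_-\in H^3(V_-)$. Hence there is a class $\xi$ with the given $x_+$ and with $x_-=0$. The same holds with the signs exchanged.
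\end{proof}

\section{Recovering the order of the blow-ups}
\label{sec:recover}

\subsection*{Admissible words}

Let
\[
\gamma=(6,12,18,24,30,36,14,28,21,42),
\]
and let $\gamma'$ be $\gamma$ with the letter 6 deleted. In both sequences every letter other than the root comes before its parent.

\begin{definition}
\label{def:adm}
A word $w$ is \emph{admissible} if
\begin{enumerate}
\item it is a concatenation $w=\gamma\,\gamma\,\gamma\,(6,12,6,12)\,u\,\gamma'\,\gamma$ for some sequence $u$, and
\item for every $a\in\Gamma$, each gap of $a$ contains an occurrence of a neighbour of $a$.
\end{enumerate}
\end{definition}

The sequence $u$ occupies positions $35,\dots,212$. It does not contain the letter 6, whose six occurrences are already prescribed.

Fix an admissible word. Let $\prec$ be the partial order on the positions generated by the relations $j\prec l$ for $j<l$ and $c_{jl}\ne0$. This is the heap of the word, in the sense of Viennot \cite{viennot}; see also Cartier--Foata \cite{cf}. Any two linear extensions of a finite partial order differ by exchanges of consecutive incomparable elements. So listing the positions in any order compatible with $\prec$ gives a word equivalent to $w$.

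Let $T=\{222,\dots,231\}$ be the positions of the final $\gamma$, and let $D_0=\{1,\dots,221\}$. A \emph{down-set} will mean a subset $D\subset D_0$ that contains $1,\dots,20$ and has the property that $j\prec l\in D$ implies $j\in D$. We call $D$ \emph{large} if it contains $1,\dots,34$. Note that:
\begin{itemize}
\item the only maximal element of $D_0$ is 221, the position of the root in $\gamma'$;
\item a maximal element of a large down-set is greater than 20 and does not have letter 6.
\end{itemize}
For a down-set $D$ put
\[
K_D=\{y\in\hK : \phi_l(y)=0\text{ for all } l\notin D\},\qquad
A_D=\RR[S]+\sum_{l\notin D}\RR e_l .
\]
We identify $K_D$ with its isomorphic image in $K$. For a form $q$ and a subspace $B$ we write $q(B,\cdot\,)$ for the space of linear forms $q(y,\cdot\,)$ with $y\in B$. These are forms on all of $K$, or equivalently forms on $\hK$ vanishing on $[S]$.

Each letter occurs exactly once in $T$, and the $C_a$ are a basis of $N$. Hence
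\begin{equation}
\label{eq:split}
H^2(Z_w)=\hK\oplus\sum_{t\in T}\RR e_t .
\end{equation}

\subsection*{Forms of rank at most one}

\begin{lemma}
\label{lem:rank0}
Let $D$ be a down-set. Then $q_x(K_D,\cdot\,)=0$ if and only if $x\in A_D$.
\end{lemma}

\begin{proof}
If $j\notin D$ then $q_{e_j}$ involves only forms $\phi_l$ with $l\notin D$, by Lemma~\ref{lem:q}. So $q_x(K_D,\cdot\,)=0$ for $x\in A_D$.

Conversely, suppose that $q_x(K_D,\cdot\,)=0$, and apply \eqref{eq:gap} to the gaps contained in $D$. Taking $l\in T$ shows that, for $j\in D$, the number $x_j$ depends only on the letter $a_j$. The first gap of any letter contains all the other letters, so the third case of \eqref{eq:gap} shows that neighbouring letters give the same number. As $\Gamma$ is connected, $x_j$ is constant on $D$. After subtracting an element of $A_D$ we may thus assume that $x=h\in H^2(Y)$.

By \eqref{eq:gap0} we have $h|_S=0$, so $q_h(y,z)=-h\cdot y_0\cdot z_0$. The map $K_D\to H^2(Y)$, $y\mapsto y_0$, is onto because every letter occurs in $D$. The cohomology ring of the toric variety $Y$ is generated by $H^2(Y)$, so Poincar\'e duality gives $h=0$.
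\end{proof}

For $20<p\le221$ put
\[
\alpha_p=\sum_{l>p}c_{pl}(\phi_p-\phi_l).
\]
If $p$ is maximal in a down-set $D$, then Lemma~\ref{lem:q} gives
\begin{equation}
\label{eq:alpha}
q_{e_p}(y,\cdot\,)=\phi_p(y)\,\alpha_p\qquad\text{for } y\in K_D .
\end{equation}
Let $i$ and $t$ be the second and last positions of the letter $a_p$, so that $i<p<t$. Then $\alpha_p(e_i-e_t)=-2$. Since $e_i-e_t$ is a sum of vectors $d_j$ with $j\ge i$, it follows that
\begin{equation}
\label{eq:nonzero}
\alpha_p(d_j)\ne0\quad\text{for some } j>10 .
\end{equation}

The next lemma is the key step. Its second case accounts for the geometry of the resolution $Y$, which we have not specified.

\begin{lemma}
\label{lem:rank1}
Let $D$ be a large down-set, and suppose that $q_x(K_D,\cdot\,)=\RR\alpha$ with $\alpha\ne0$. After subtracting an element of $A_D$ from $x$, one of the following holds:
\begin{enumerate}
\item $x$ is a non-zero multiple of $e_p$ for a maximal element $p$ of $D$, and so $\RR\alpha=\RR\alpha_p$;
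\item $x\in K_D$, the form $q_x$ is a non-zero multiple of $\alpha^2$, and $\alpha(d_j)=0$ for all $j>10$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda_j=q_x(d_j,\cdot\,)$. For every gap $(j,j^+)$ contained in $D$ this is a multiple of $\alpha$. Call such a gap a \emph{jump} if $x_j\ne x_{j^+}$. By \eqref{eq:gap}, the coefficients of the $\phi_t$, $t\in T$, in $\lambda_j$ form $x_{j^+}-x_j$ times the row of the intersection matrix $(C_a\cdot C_b)$ indexed by $a_j$. This matrix is non-singular. Hence all jumps have the same letter, and if there is a jump then $\lambda_j=0$ for every gap in $D$ that is not a jump.

\smallskip
\emph{Step 1.} We claim that modulo $A_D$ we have
\[
x=h+\mu e_f+\nu e_p\qquad\text{with }\mu\nu=0,
\]
where $f\le10$ and $p$ is maximal in $D$.

Suppose first that there are no jumps, so that $x_j=\xi_{a_j}$ for $j\in D$ and some numbers $\xi_a$. Let $a$ and $b$ be neighbours. Each of the first two gaps of $a$ contains one occurrence of $b$. By \eqref{eq:gap}, the form $\lambda_j$ of either gap has coefficient $\xi_b-\xi_a$ at its own occurrence of $b$ and coefficient 0 at the other. The two forms are linearly dependent, so $\xi_a=\xi_b$. Hence the claim holds with $\mu=\nu=0$.

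Now suppose that there is a jump, with letter $a$. For $b\ne a$, the coefficient $x_j$ has a constant value $\xi_b$ on the occurrences of $b$ in $D$. By \eqref{eq:gap} we also have $x_i=\xi_b$ whenever $a_i$ is a neighbour of $b$ and $i$ lies inside a gap of $b$ contained in $D$. The second occurrence of any letter lies inside the first or second gap of each of its neighbours, and every edge of $\Gamma$ has an end different from $a$. Hence $x_{11}=\dots=x_{20}$. Adding a multiple of $[S]$, we may assume that this common value is 0, so $\xi_b=0$ for all $b\ne a$.

Let $i\in D$ be an occurrence of $a$ that is neither the first one nor maximal in $D$. There is a later position in $D$ whose letter is $a$ or a neighbour of $a$. By Definition~\ref{def:adm}(ii) there is then one whose letter $b$ is a neighbour of $a$. As $i>10$, the position $i$ lies inside a gap of $b$ contained in $D$, and so $x_i=0$. Modulo $A_D$ we therefore have $x=h+\mu e_f+\nu e_p$, where $f$ and $p$ are the first and last occurrences of $a$ in $D$, and $\nu=0$ unless $p$ is maximal.

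Let $(j,p)$ be the gap ending at $p$; then $j\ge f^+$. Choose $l$ with $f<l<f^+$ whose letter is a neighbour of $a$. The coefficient of $\phi_l$ is $-\mu$ in $\lambda_f$ and 0 in $\lambda_j$. If $\nu\ne0$ then $\lambda_j\ne0$, so $\lambda_f$ is a multiple of $\lambda_j$ and $\mu=0$. This proves the claim.

\smallskip
\emph{Step 2: the case $\nu\ne0$.} Here $x=h+\nu e_p$. The gap $(j,p)$ is a jump, while the first gap of each letter is not. The second case of \eqref{eq:gap}, applied to these first gaps, gives $h|_S=0$. So by Lemma~\ref{lem:q} all the $d_i$ lie in the radical of $q_h$. By \eqref{eq:alpha} we get $\lambda_j=-\nu\alpha_p$, and thus $\RR\alpha=\RR\alpha_p$. For $y\in K_D$ the form
\[
q_h(y,\cdot\,)=q_x(y,\cdot\,)-\nu\phi_p(y)\alpha_p
\]
is then a multiple of $\alpha_p$ that vanishes on all the $d_i$. By \eqref{eq:nonzero} it is zero. Lemma~\ref{lem:rank0} gives $h\in A_D$, so (i) holds.

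\smallskip
\emph{Step 3: the case $\nu=0$.} Here $x=h+\mu e_f$, so \eqref{eq:gap0} applies to every $j>10$. Suppose that $x|_S\cdot C_b\ne0$ for some $b$, and let $(i,j)$ and $(j,j^+)$ be the first two gaps of $b$. Then $\alpha$ is a multiple of $\phi_j-\phi_{j^+}$. This involves no $\phi_t$ with $t\in T$, so there are no jumps and $\mu=0$. But now \eqref{eq:gap0} applies to $i$ as well, and makes $\alpha$ a multiple of $\phi_i-\phi_j$, which is impossible.

Hence $x|_S=0$. It follows that $x\in K_D$, and that $\lambda_j=0$ for every gap with $j>10$, whether or not it is contained in $D$. The vectors $d_j$ with $j>10$ span $\hK$ modulo $K_D$, since $D$ contains the second occurrence of every letter. So $q_x(\hK,\cdot\,)=\RR\alpha$, and $q_x$ is a non-zero multiple of $\alpha^2$. Finally $\lambda_j=0$ implies $\alpha(d_j)=0$, so (ii) holds.
\end{proof}

\subsection*{Intrinsic constructions}

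We next describe $K_{D_0}$, the passage from $K_D$ to $K_{D\setminus\{p\}}$, and the number of different letters in a set of positions, in terms of the pair $(K,\cQ)$.

If $t\in T$ is not the position of the root, let $t'\in T$ be the position of its parent and put $\tau_t=\phi_t-\phi_{t'}$. These nine forms are linearly independent, and their common kernel in $K$ is $K_{D_0}$. By Lemma~\ref{lem:q} we have $q_{e_t}=\tau_t^2$, while $q_{e_{231}}=0$.

Call a non-zero linear form $\alpha$ on $K$ \emph{isolated} if there is a non-zero $y\in K$ such that $q(y,\cdot\,)\in\RR\alpha$ for all $q\in\cQ$.

\begin{lemma}
\label{lem:squares}
\hfill
\begin{enumerate}
\item The non-zero forms $\alpha$ with $\alpha^2\in\cQ$ that are not isolated are precisely the non-zero multiples of the $\tau_t$.
\item $\alpha_p^2\notin\cQ$ for $20<p\le221$.
\item No non-zero vector of $K$ lies in the radical of every $q\in\cQ$.
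\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $q_x=\alpha^2\ne0$. If $q_x(K_{D_0},\cdot\,)=0$, then by Lemma~\ref{lem:rank0} the form $q_x$ is a linear combination of the $\tau_t^2$. It has rank one, so $\alpha$ is a multiple of one $\tau_t$. Otherwise Lemma~\ref{lem:rank1} applies to $D_0$.

In case (i) of that lemma we have $p=221$, and $q_x$ is a linear combination of $q_{e_p}$ and the $\tau_t^2$. Let $s,t\in T$ have letters 21 and 28. Both $\phi_s$ and $\phi_t$ occur in $\alpha_p$, so the monomial $\phi_s\phi_t$ occurs in $\alpha^2$. It does not occur in $q_x$, because $c_{st}=0$. So this case is impossible.

In case (ii) there is some $y\in K_{D_0}$ such that $q_y$ is a non-zero multiple of $\alpha^2$. For $z\in\hK$ we have $q_z(y,\cdot\,)=q_y(z,\cdot\,)\in\RR\alpha$, and for $t\in T$ we have $q_{e_t}(y,\cdot\,)=0$. By \eqref{eq:split}, $\alpha$ is isolated.

This proves (ii). Indeed, $\alpha_p$ is not as in Lemma~\ref{lem:rank1}(ii) by \eqref{eq:nonzero}. Nor is it a multiple of a $\tau_t$, since its coefficients on $T$ include both 2 and $-1$.

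Finally, suppose that $y\in\hK$ satisfies $q(y,\cdot\,)\in\RR\tau_t$ for all $q\in\cQ$. Then $q_y(z,\cdot\,)\in\RR\tau_t$ for all $z\in\hK$, so $q_y\in\RR\tau_t^2$ and $q_y(K_{D_0},\cdot\,)=0$. By Lemma~\ref{lem:rank0} and \eqref{eq:split}, $y\in A_{D_0}\cap\hK=\RR[S]$. This shows that $\tau_t$ is not isolated, and also proves (iii).
\end{proof}

Let $B\subset K$ be a subspace. A \emph{step from} $B$ is a hyperplane $B'\subset B$ for which there is a form $q\in\cQ$ with $q(B',\cdot\,)=0$ and $q(B,\cdot\,)=\RR\alpha$, where $\alpha^2\notin\cQ$. Lemma~\ref{lem:rank1}, formula \eqref{eq:alpha} and Lemma~\ref{lem:squares}(ii) give at once:

\begin{corollary}
\label{cor:steps}
If $D$ is a large down-set, then $p\mapsto K_{D\setminus\{p\}}$ is a bijection from the maximal elements of $D$ to the steps from $K_D$.
\end{corollary}

For down-sets $D\subset E$ define
\[
\delta(E,D)=\dim\{y\in K_E : q(y,z)=0\text{ for all } z\in K_D\text{ and } q\in\cQ\}.
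\]

\begin{lemma}
\label{lem:delta}
If $n$ different letters occur in $E\setminus D$, then $\delta(E,D)=|E\setminus D|-\min(n,9)$.
\end{lemma}

\begin{proof}
The forms $q_{e_t}$ with $t\in T$ impose no condition on $y$. By \eqref{eq:split} the remaining conditions say that $q_y(K_D,\cdot\,)=0$. By Lemma~\ref{lem:rank0} the space in question is therefore $A_D\cap K_E$. This is the kernel of restriction to $S$ on the space with basis
\[
[S]+\sum_{l\notin E}e_l,\qquad e_j\quad(j\in E\setminus D).
\]
The first vector restricts to a combination of all ten curves $C_a$ with positive coefficients, and the others span $n$ of them. So the restriction map has rank $\min(n+1,10)$ on a space of dimension $|E\setminus D|+1$.
\end{proof}

\subsection*{The classification}

\begin{theorem}
\label{thm:recover}
Let $w_\pm$ and $w'_\pm$ be admissible words. Suppose that a linear isomorphism
\[
g\colon K_+\oplus K_-\to K'_+\oplus K'_-
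\]
identifies $\cQ_+\oplus\cQ_-$ with $\cQ'_+\oplus\cQ'_-$. Then $\{[w_+],[w_-]\}=\{[w'_+],[w'_-]\}$.
\end{theorem}

\begin{proof}
Regard the positions of $w_+$ and $w_-$ as one partially ordered set, their disjoint union, and regard letters from different words as different. A down-set $D$ is now a pair of down-sets, and $K_D$ is the corresponding direct sum. We use the same conventions for $w'_\pm$.

The results above carry over to the direct sum. Indeed, if $q=q_+\oplus q_-$ has rank one, or if $q(K_D,\cdot\,)$ has dimension one, then only one summand contributes. By Lemma~\ref{lem:squares}(iii), a form on one summand is isolated in the sum if and only if it is isolated in that summand. Thus Lemma~\ref{lem:squares}(i) and Corollary~\ref{cor:steps} remain true, and $\delta$ is additive. In particular $g(K_{D_0})=K'_{D_0}$.

Call large down-sets $D$ and $D'$ \emph{matched} if $g(K_D)=K'_{D'}$. In that case Corollary~\ref{cor:steps} gives a bijection $p\mapsto p'$ between their maximal elements, with
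\[
g(K_{D\setminus\{p\}})=K'_{D'\setminus\{p'\}} .
\]
If $D\setminus\{p\}$ and $D'\setminus\{p'\}$ are large then they are matched in turn. By intersecting subspaces we see that the new bijection agrees with the old one on elements that were already maximal. It therefore also matches the elements that have just become maximal.

For $1\le i\le187$ let $p_i$ be position $222-i$ of $w_+$, and let $D_i=D_0\setminus\{p_1,\dots,p_i\}$. These are large down-sets. Starting from $D'_0=D_0$, suppose that $D_{i-1}$ is matched with $D'_{i-1}$. Then $p'_i$ is defined, and its letter is not 6. Moreover $D'_i=D'_{i-1}\setminus\{p'_i\}$ is a down-set, and
\begin{equation}
\label{eq:deltas}
\delta(D_r,D_i)=\delta(D'_r,D'_i)\qquad\text{for } 0\le r\le i .
\end{equation}
We show by induction that $D'_i$ is large, so that the process continues. We also show that all the $p'_i$ belong to one word $w'_\epsilon$ and have the same letters in $\Gamma$ as the $p_i$.

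The positions $p_1,\dots,p_9$ are those of $\gamma'$, and have different letters. So for $i\le9$, Lemma~\ref{lem:delta} and \eqref{eq:deltas} with $r=0$ show that $p'_1,\dots,p'_i$ have different letters. Hence $p'_i$ is the last occurrence of its letter in $D'_0$. It therefore lies in one of the two copies of $\gamma'$, and $D'_i$ is large.

The element $p'_1$ is the root of the copy of $\gamma'$ in one of the words, say $w'_\epsilon$. Every other position of a copy of $\gamma'$ becomes maximal exactly when its parent in that copy is removed. So $p_i\mapsto p'_i$, for $i\le9$, is injective and preserves parents. It is thus an isomorphism of rooted trees onto the copy of $\gamma'$ in $w'_\epsilon$. The three arms of this tree have different lengths 1, 2 and 5, so letters are preserved.

Now let $i>9$, and write $p_i^+=p_s$, so that $1\le s<i$. The letter 6 occurs among neither $p_1,\dots,p_i$ nor $p'_1,\dots,p'_i$, so $n\le9$ in every application of Lemma~\ref{lem:delta}. For $r<i$, the difference
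\[
\delta(D_r,D_i)-\delta(D_r,D_{i-1})
\]
is therefore 1 if the letter of $p_i$ occurs among $p_{r+1},\dots,p_{i-1}$, and 0 otherwise. The same holds with primes. This difference is 1 for $r=s-1$ and 0 for $r=s$. By \eqref{eq:deltas}, $p'_i$ has the same letter as $p'_s$. So $p'_i$ belongs to $w'_\epsilon$ and has the same letter in $\Gamma$ as $p_i$. The same number of occurrences of this letter have now been removed from the ends of the two down-sets. Since $p_i$ is not one of the first 34 positions, neither is $p'_i$. Thus $D'_i$ is large, which completes the induction.

The sequence $p'_{187},\dots,p'_1$ lists positions $35,\dots,221$ of $w'_\epsilon$ in an order compatible with $\prec$, and its letters spell out the corresponding part of $w_+$. Hence $[w_+]=[w'_\epsilon]$. The bijection between the two maximal elements of $D_0$ and those of $D'_0$ sends position 221 of $w_-$ to the other word $w'_{-\epsilon}$. The same argument then gives $[w_-]=[w'_{-\epsilon}]$.
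\end{proof}

\begin{corollary}
\label{cor:classify}
For admissible words $w_\pm$ and $w'_\pm$, the following are equivalent:
\begin{enumerate}
\item $M(w_+,w_-)$ and $M(w'_+,w'_-)$ are diffeomorphic;
\item their real cohomology rings are isomorphic as graded $\RR$--algebras;
\item $\{[w_+],[w_-]\}=\{[w'_+],[w'_-]\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We saw in Section~\ref{sec:blocks} that (iii) implies (i), and clearly (i) implies (ii). An isomorphism of cohomology rings preserves integration up to a non-zero factor, so it preserves the space of forms in Proposition~\ref{prop:cup}. Hence (ii) implies (iii) by Theorem~\ref{thm:recover}.
\end{proof}

\section{Examples: counting admissible words}
\label{sec:count}

For each edge $ab$ of $\Gamma$, deleting all other letters from a word leaves a shuffle of the $a$s with the $b$s. Equivalent words give the same shuffles. These shuffles play the part taken by triangulations of strips of width one in the lower bounds of Kaibel--Ziegler \cite{kz} and MacFadden--Orevkov--Stepniczka \cite{mos}.

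\begin{prop}
\label{prop:count}
There are more than $1.8\times10^{70}$ pairwise inequivalent admissible words.
\end{prop}

\begin{proof}
In the sequence $u$ of Definition~\ref{def:adm} the letter $a\ne6$ occurs $n_a$ times, where $n_{12}=5$ and $n_a=a-5$ otherwise. We choose one shuffle for each edge of $\Gamma\setminus\{6\}$. As this graph is a tree, any choice is realised by some $u$: starting from the root, insert the occurrences of each letter among those of its parent.

The occurrences of $a$ determine $n_a+1$ \emph{slots}: one before them, one after them, and $n_a-1$ \emph{inner} slots between them. To shuffle a letter $b$ with its parent $a$, we cut the $b$s into $r_b$ non-empty strings of consecutive occurrences and place these in different slots of $a$. We take
\[
r_{12}=5,\quad r_{18}=11,\quad r_{24}=15,\quad r_{30}=19,\quad r_{36}=22,\quad r_{14}=9,\quad r_{28}=19,\quad r_{21}=16 .
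\]
So the strings of 12, 14 and 21 consist of single letters. We impose three conditions:
\begin{itemize}
\item the letters 12, 14 and 21 are placed only in inner slots;
\item for $a\in\{18,24,30,36,28\}$, each of the $n_a-r_a$ slots inside a string of $a$ receives a string of the child of $a$;
\item every slot of 42, except possibly the last, receives a string of 21, 28 or 36.
\end{itemize}

These conditions make $w$ admissible. The gaps within $u$ contain a neighbour by construction, and the gaps with neither end in $u$ do so by inspection. The gap that enters $u$ contains the parent in the third copy of $\gamma$, except for the letters 12 and 42; these are covered by the first and third conditions. The gap that leaves $u$ contains a child in $\gamma'$, except for the letters 12, 14 and 21; these are covered by the first condition.

Let $a\in\{18,24,30,36,28\}$ have child $b$. There are $\binom{n_a-1}{r_a-1}$ ways to cut the $a$s into strings. After the compulsory slots are filled, $r_b-n_a+r_a$ strings of $b$ remain. They may go in any of the $r_a+1$ other slots, or in the $r_a-1$ inner ones if $b$ is 12 or 14.

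The root has 38 slots. Place the 16 letters 21 in any of its 36 inner slots. This leaves 21 of the first 37 slots empty. Place 12 strings of 28 in these empty slots, and 7 in the other 17 slots. The nine slots that are still empty must receive strings of 36, and the remaining 13 strings of 36 may go in any of the other 29 slots.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccc}\toprule
$a$ & $n_a$ & number of choices & at least\\ \midrule
18 & 13 & $\binom{12}{10}\binom{10}{3}$ & $7920$\\
24 & 19 & $\binom{18}{14}\binom{16}{7}$ & $3.50\times10^{7}$\\
30 & 25 & $\binom{24}{18}\binom{20}{9}$ & $2.26\times10^{10}$\\
36 & 31 & $\binom{30}{21}\binom{23}{10}$ & $1.63\times10^{13}$\\
28 & 23 & $\binom{22}{18}\binom{18}{5}$ & $6.26\times10^{7}$\\
42 & 37 & $\binom{36}{16}\binom{21}{12}\binom{17}{7}\binom{29}{13}$ & $2.83\times10^{27}$\\ \bottomrule
\end{tabular}
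\medskip
\caption{The choices made at each letter}
\label{table:count}
\end{table}

Table~\ref{table:count} lists the resulting numbers. Different choices give different systems of shuffles, and the product of the entries in the last column exceeds $1.8\times10^{70}$.
\end{proof}

\begin{theorem}
\label{thm:main}
There are more than $10^{140}$ closed simply-connected 7--manifolds that admit metrics with holonomy \gtwo\ and have pairwise non-isomorphic real cohomology rings. In particular no two of them are homotopy equivalent. All have torsion-free integral cohomology, with $b^2=480$ and $b^3=503$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:count}, the number of unordered pairs of classes of admissible words exceeds $\frac12(1.8\times10^{70})^2>10^{140}$. Apply Corollaries~\ref{cor:M} and~\ref{cor:classify}.
\end{proof}

\begin{remark*}
The exponent 140 is not optimal, since we counted only some of the admissible words. Corollary~\ref{cor:M} also gives \gtwo--manifolds for words that are not admissible. We do not classify those, because the proof of Lemma~\ref{lem:rank1} uses both conditions of Definition~\ref{def:adm}.
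\end{remark*}

\begin{thebibliography}{99}

\bibitem{batyrev} V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. 3 (1994), 493--535.

\bibitem{braun} A.~P. Braun, \emph{Tops as building blocks for \gtwo\ manifolds}, J. High Energy Phys. (2017), no.~10, 083.

\bibitem{bhl} A.~P. Braun, E. Heyes, M. Larfors, \emph{Classification of projecting tops with applications for \gtwo\ manifolds}, arXiv:2612.38081.

\bibitem{cf} P. Cartier, D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem{chnp1} A. Corti, M. Haskins, J. Nordstr\"om, T. Pacini, \emph{Asymptotically cylindrical Calabi--Yau 3--folds from weak Fano 3--folds}, Geom. Topol. 17 (2013), 1955--2059.

\bibitem{chnp2} A. Corti, M. Haskins, J. Nordstr\"om, T. Pacini, \emph{\gtwo--manifolds and associative submanifolds via semi-Fano 3--folds}, Duke Math. J. 164 (2015), 1971--2092.

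\bibitem{cn} D. Crowley, J. Nordstr\"om, \emph{Exotic \gtwo--manifolds}, Math. Ann. 381 (2021); arXiv:1411.0656.

\bibitem{gjky} T.~C. da C. Guio, H. Jockers, A. Klemm, H.-Y. Yeh, \emph{Effective action from M-theory on twisted connected sum \gtwo--manifolds}, Comm. Math. Phys. 359 (2018), 535--601.

\bibitem{hm} J. Halverson, D.~R. Morrison, \emph{The landscape of M-theory compactifications on seven-manifolds with \gtwo\ holonomy}, arXiv:1412.4123.

\bibitem{hhn} M. Haskins, H.-J. Hein, J. Nordstr\"om, \emph{Asymptotically cylindrical Calabi--Yau manifolds}, J. Differential Geom. 101 (2015), 213--265.

\bibitem{huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Stud. Adv. Math. 158, Cambridge Univ. Press, 2016.

\bibitem{joyce} D.~D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford Univ. Press, 2000.

\bibitem{kz} V. Kaibel, G.~M. Ziegler, \emph{Counting lattice triangulations}, in: Surveys in combinatorics 2003, London Math. Soc. Lecture Note Ser. 307, Cambridge Univ. Press, 2003, 277--307.

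\bibitem{kovalev} A. Kovalev, \emph{Twisted connected sums and special Riemannian holonomy}, J. Reine Angew. Math. 565 (2003), 125--160.

\bibitem{kl} A. Kovalev, N.-H. Lee, \emph{K3 surfaces with non-symplectic involution and compact irreducible \gtwo--manifolds}, Math. Proc. Cambridge Philos. Soc. 151 (2011), 193--218.

\bibitem{mos} N. MacFadden, S.~Yu. Orevkov, M. Stepniczka, \emph{Further bounding the Kreuzer--Skarke landscape}, arXiv:2602.16909.

\bibitem{viennot} G.~X. Viennot, \emph{Heaps of pieces, I: Basic definitions and combinatorial lemmas}, in: Combinatoire \'enum\'erative, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

\end{thebibliography}

\end{document}
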